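\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers

\def\AA{{\mathbf A}}
\def\CC{{\mathbf C}}
\def\LL{{\mathbf L}}
\def\PP{{\mathbf P}}
\def\RR{{\mathbf R}}
\def\GM{{\mathbf G}_m}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Polar slopes and the motivic Steenbrink formula]{Polar slopes,
stable curves, and the range of the motivic Steenbrink formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

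\maketitle

\section{Introduction}
The starting point of this paper is a formula of Guibert, Loeser and Merle.
Consider two functions $f$ and $g$ on a smooth variety $X$ of pure
dimension $d$ over a field $k$ of characteristic zero, and write $X_0$ for
their common zero locus. On a log-resolution of $fg$, let $N_i(f)$ and
$N_i(g)$ be the multiplicities of $f$ and $g$ along the components $E_i$ of
the total transform, and take the largest ratio $N_i(f)/N_i(g)$ with
$N_i(g)>0$. Let $\gamma(f,g)$ be the infimum of these numbers over all
log-resolutions.

\begin{theorem}[{Guibert--Loeser--Merle \cite[Theorem 5.7]{GLM}}]\label{glm}
If $N>\gamma(f,g)$, then, after restriction to $X_0$,
\begin{equation}\label{formula}
\cS^\phi_f-\cS^\phi_{f+g^N}=\Psi_\Sigma(\cS_{g^N}(\cS^\phi_f)).
\end{equation}
\end{theorem}

Here $\cS^\phi$ stands for motivic vanishing cycles and $\Psi_\Sigma$ for
convolution, and the equality takes place in a Grothendieck ring of varieties
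with monodromy. Suppose that $k=\CC$, that the singular locus of $f$ is a
curve and that $g$ is a generic linear form. The Hodge spectrum then turns
(\ref{formula}) into the formula conjectured by Steenbrink \cite{St} and
proved by M.~Saito \cite{Sa}. At the level of cohomology a better bound is
known. The formulas of Siersma \cite{Si} for the monodromy and of Saito for
the spectrum (see \cite[Theorem 2.1]{KL} for spectral pairs) hold once $N$
exceeds the \emph{polar ratios}, that is, the values of $\ord f/\ord g$ on
the branches of the polar curve. The two bounds may be far apart. For
$f=y^m(x+y^m)$ and $g=x$ the only polar ratio is $2$, whereas
$\gamma(f,g)\geq m+1$, cf.\ \ref{examples}.

Theorem \ref{glm} has been extended by Fichou and Yin \cite{FY} to certain
other polynomials in $f$ and $g$, still for large exponents. For separated
variables there are general composition formulas \cite{GLM2} and a lift to
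motivic sheaves \cite{DS}. As far as we know, the range of $N$ in
(\ref{formula}) has not been enlarged. The cohomological proofs use that a
smooth proper family gives rise to a local system, a fact with no
counterpart in the Grothendieck ring.

In this paper we determine this range completely in dimension at most three.
To any pair $(f,g)$ we attach a finite set of \emph{polar slopes}, defined
without reference to a resolution. In Steenbrink's situation they are the
polar ratios. Their maximum $\rho(f,g)$ is at most $\gamma(f,g)$. Our main
result, Theorem \ref{main}, states that \emph{for $d\leq 3$ formula
\textup{(\ref{formula})} holds for every $N>\rho(f,g)$}, with no assumption
on $f$, $g$ or $k$. It also states that this bound is exact for every pair.
For $N\leq\rho(f,g)$ the formula fails, provided that, when $N$ is itself a
polar slope, one may first multiply $f$ by a unit \'etale locally.

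For arbitrary $d$ and $N>\rho(f,g)$, we prove (\ref{formula}) outside a
closed subset of codimension at least four in $X$. We also obtain the polar
bound in every dimension when $f_{|g=0}$ has an isolated singularity of
corank at most two, and we treat weighted homogeneous pairs. We do not settle
the general case in dimension $d\geq4$.

\medskip

The paper is organized as follows. Section \ref{nearby} recasts
(\ref{formula}) as the vanishing of an operator on the Grothendieck group. In
section \ref{toroidal} we show, in all dimensions, that the log-resolutions
in Theorem \ref{glm} may be replaced by local toroidal models. The use of
such models to compute nearby cycles is in the spirit of \cite{BN} and
\cite{LMVV}. Polar slopes are introduced in section \ref{polar}. They are an
elementary variant of the slopes considered by Sabbah \cite{Sab} and by
Brian\c con, Maisonobe and Merle \cite{BMM}. Section \ref{stable} contains
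the geometric part of the proof, the construction of toroidal models whose
slopes are bounded by the polar ones. As in the work of Abramovich and
de~Jong \cite{AdJ}, the models are quotients of families of nodal curves. We
control their slopes by compactifying the germ of $(f,g)$ without creating
new critical points and applying the extension theorem of de~Jong and Oort
\cite{dJO} and Mochizuki \cite{Mo}. Section \ref{appl} gives the local
statements and the applications in higher dimension.

\section{Nearby cycles}\label{nearby}

\subsection{}\label{rules}
We follow the conventions of \cite{GLM}, and abbreviate
$\cM^{\GM^r}_{S\times\GM^r}$ to $\cM^r_S$. Let $Z$ be a variety over $S$ with
a good $\GM^r$-action preserving the fibers, and let
$\mathbf h:Z\to\GM^r$ be equivariant for some transitive action on the
target. These data have a class $[Z,\mathbf h]$ in $\cM^r_S$. Besides
additivity we shall use two rules, which follow from
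\cite[2.3 and 2.7]{GLM}.
\begin{enumerate}
\item[(R1)] Multiplying $Z$ by a split torus of dimension $n$, on which
$\GM^r$ acts by translations, multiplies the class by $(\LL-1)^n$.
\item[(R2)] Composing the action with an isogeny of $\GM^r$ does not change
the class.
\end{enumerate}
The convolution $\Psi_\Sigma:\cM^2_S\to\cM^1_S$ is given by
\begin{equation}\label{conv}
\Psi_\Sigma[Z,(a,b)]=-[Z_{|a+b\neq0},a+b]+[Z_{|a+b=0}\times\GM,\mathrm{pr}_2],
\end{equation}
where $\GM$ acts so that $a$, $b$ and $\mathrm{pr}_2$ have the same positive
weight, the action on $Z$ being through a cocharacter of $\GM^2$.

\subsection{}
For a function $h$ with zero locus $X_0(h)$ on an arbitrary variety $X$,
there are $\cM_k$-linear morphisms
$\cS_h:\cM^r_X\to\cM^{r+1}_{X_0(h)}$, cf.\ \cite[Theorems 3.9 and 3.12]{GLM}.
By construction they commute with proper push-forward and vanish on classes
supported in $X_0(h)$.

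Let $\bigcup E_i$ be a simple normal crossings divisor in a smooth variety,
with complement $U$. Let $U_I$ be the fiber product, over the open stratum
$E_I^\circ$, of the normal bundles of the $E_i$, $i\in I$, with their zero
sections removed. A function $h$ which is invertible on $U$ has a leading
term $h_I:U_I\to\GM$. By \cite[Proposition 3.8]{GLM},
\begin{equation}\label{one}
\cS_h([U])=\sum_I(-1)^{|I|-1}[U_I,h_I],
\end{equation}
the sum being over the non empty $I$ such that $N_i(h)>0$ for all $i\in I$.
If $f$ and $g$ are invertible on $U$, then
\begin{equation}\label{two}
\cS_g(\cS_f([U]))=\sum_I(-1)^{|I|}[U_I,(f_I,g_I)].
\end{equation}
Here $I=K\sqcup J$ with $K$ and $J$ non empty, $N_i(f)>0=N_i(g)$ for
$i\in K$, and $N_i(g)>0$ for $i\in J$. In both formulas the group acts through
a homomorphism to $\GM^I$.

When all $E_i$ lie in $fg=0$, (\ref{two}) is \cite[Theorem 4.7]{GLM}, because
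$\cS_g\cS_f$ kills the classes supported in $fg=0$. In general, $[U]$ is
congruent modulo such classes to $\sum_H(-1)^{|H|}[E_H]$, where $H$ runs over
the sets of components not contained in $fg=0$ and $E_H$ is their
intersection. Applying the previous case to each $E_H$ gives (\ref{two}) by
inclusion and exclusion.

\subsection{The defect}
Let $X$ be any variety with two functions $f$ and $g$. We use the same
letters for their pull-backs, and the subscript $0$ always denotes the locus
$f=g=0$. For $A$ in $\cM_X$ and $N\geq1$ we set
\begin{equation}
\cD_N(A):=\cS_f(A)-\cS_{f+g^N}(A)-\Psi_\Sigma(\cS_{g^N}(\cS_f(A)))
+\cS_{g^N}(A_{|X_0(f)})
\end{equation}
in $\cM^1_{X_0}$, each term being restricted to $X_0$.

\begin{lem}\label{formal}
\begin{enumerate}
\item[(1)] The operator $\cD_N$ commutes with proper push-forward and vanishes
on classes supported in $fg=0$.
\item[(2)] It commutes with \'etale pull-back, with extension of the ground
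field, and with passage to the generic fiber of a morphism $X\to\AA^j$.
\item[(3)] For $X$ smooth of pure dimension $d$, the two sides of
\textup{(\ref{formula})} differ by $(-1)^{d-1}\cD_N([X])$.
\end{enumerate}
\end{lem}

\begin{proof}
Each term commutes with proper push-forward. If $f=0$ on $X$, the first and
third terms vanish and the other two cancel. If $g=0$ on $X$, the last two
vanish and the first two cancel. This gives (1). For (2), resolution of
singularities reduces each term to (\ref{one}) or (\ref{two}), and these
formulas are compatible with the three operations. For (3), recall that
$\cS^\phi_f=(-1)^{d-1}(\cS_f-[\GM\times X_0(f)])$ and that
$\Psi_\Sigma(\cS_{g^N}([\GM\times X_0(f)]))=\cS_{g^N}([X_0(f)])$, by
\cite[Proposition 5.2]{GLM}.
\end{proof}

\subsection{}\label{euler}
For $A$ in $\cM^r_S$, let $\chi(A)$ be the constructible function on $S$
whose value at $x$ is the Euler characteristic of the geometric fiber of $A$
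over $(x,1)$. By \cite[Proposition 3.17]{GLM} and the Lefschetz principle,
$\chi(\cS_h(A))$ is the image of $\chi(A)$ under the usual nearby cycles
operator on constructible functions. Furthermore $\chi\circ\Psi_\Sigma=\chi$,
since the curves $a+b=1$ and $a+b=0$ in $\GM^2$ have Euler characteristics
$-1$ and $0$. Thus $\chi(\cD_N(A))$ depends only on the restriction of
$\chi(A)$ to $fg\neq0$.

\section{Toroidal models}\label{toroidal}

\subsection{}\label{charts}
Let $T$ be a split torus with character group $M$. Let $\tau$ be a strictly
convex rational polyhedral cone of maximal dimension in $\Hom(M,\RR)$, and set
$Z_\tau=\Spec k[\tau^\vee\cap M]$. We write $\xi^m$ for the monomial attached
to $m\in M$.

Let $Y$ be a variety with functions $f$ and $g$. A \emph{chart} at a point
$y$ of $Y$, not necessarily closed, is a smooth morphism from an open
neighborhood of $y$ to some $Z_\tau$, sending $y$ to the fixed point, such
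that
\begin{equation}
f=\varepsilon\,\xi^\phi\quad\text{and}\quad g=\varepsilon'\,\xi^\psi,
\end{equation}
with $\varepsilon$, $\varepsilon'$ units and $\phi$, $\psi$ in
$\tau^\vee\cap M$. Its \emph{slopes} are the numbers $\phi(e)/\psi(e)$, for
$e$ spanning a ray of $\tau$ with $\psi(e)>0$. Rays with $\psi(e)=0$ are
allowed and give no slope. A chart at $y$ yields charts at all nearby points,
with no new slopes: one passes to a face of $\tau$ and projects away the
torus factor.

A \emph{toroidal model} of $Y$ at $y$ consists of an \'etale neighborhood
$(Y',y')$ with $k(y')=k(y)$ and a proper morphism $\widetilde Y\to Y'$ which
is an isomorphism over $fg\neq0$, together with charts at all points of
$\widetilde Y$ over $y'$. Its slopes are those of these charts. After
shrinking $Y'$ we may assume that $\widetilde Y$ has such charts everywhere.
These notions are unchanged when $f$ is multiplied by a unit.

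We need a count of cones, in the style of \cite[2.9]{GLM}. Given a simplicial
subdivision of a strictly convex polyhedral cone $\theta$, call one of its
cones \emph{interior} if it meets the relative interior $\theta^\circ$. For a
linear form $l\geq0$ on $\theta$, set
\begin{equation}
e(\theta,l):=\sum_\kappa(-1)^{\dim\kappa-1},
\end{equation}
the sum being over the interior cones $\kappa$ with $l>0$ on
$\kappa\setminus\{0\}$.

\begin{lem}\label{count}
We have $e(\theta,l)=(-1)^{\dim\theta-1}$ if $l>0$ on $\theta\setminus\{0\}$,
and $e(\theta,l)=0$ otherwise.
\end{lem}

\begin{proof}
Choose a linear form $l'$ positive on $\theta\setminus\{0\}$ and a large
constant $C$. Let $\kappa$ be an interior cone, or $\theta$ itself. If $l>0$
on $\kappa\setminus\{0\}$, the set $\kappa^\circ\cap\{l'\leq Cl\}$ is all of
$\kappa^\circ$, and its Euler characteristic with compact supports is
$(-1)^{\dim\kappa}$. If not, its complement in $\kappa^\circ$ is open, convex
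and non empty, so this Euler characteristic is zero. We conclude by
additivity.
\end{proof}

\begin{theorem}\label{tor}
If $Y$ has a chart with slopes $<N$ at every point of $Y_0$, then
$\cD_N([Y])=0$.
\end{theorem}

\begin{proof}
Replacing $g$ by $g^N$, we assume $N=1$. Fix a chart $\pi:Y\to Z_\tau$ at a
point of $Y_0$, so that $\phi$ and $\psi$ are non zero. Let $S$ be the fiber
of $\pi$ over the fixed point. By noetherian induction it is enough to prove
that $\cD_1([Y])$ restricts to zero on $S$.

Decompose $Y$ into the preimages of the $T$-orbits. The orbit of a face on
which $\phi$ or $\psi$ is non zero lies in $fg=0$ and does not contribute.
Over the closure of any other orbit, $\pi$ is again a chart with slopes $<1$,
because the rays of a quotient of $\tau$ by a face are images of rays of
$\tau$. So it suffices to prove that $\cD_1([U])_{|S}=0$ for
$U=\pi^{-1}(T)$.

Choose a regular subdivision of $\tau$ which refines the decomposition into
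\[
\tau_-=\tau\cap\{\phi\leq\psi\},\qquad\tau_0=\tau\cap\{\phi=\psi\},\qquad
\tau_+=\tau\cap\{\phi\geq\psi\}.
\]
By base change it defines a smooth variety $\widetilde Y$, proper over $Y$, in
which the complement of $U$ is a simple normal crossings divisor $E$. The
strata over $S$ are the $S\times T/T_\kappa$, where $\kappa$ is an interior
cone and $T_\kappa$ the subtorus it spans. For each of them the bundle $U_I$
is $Q:=S\times T$, and the leading terms of $f$ and $g$ are
\[
a=\varepsilon_{|S}\,\xi^\phi\quad\text{and}\quad
b=\varepsilon'_{|S}\,\xi^\psi.
\]

The actions on $Q$ in (\ref{one}) and (\ref{two}) are through homomorphisms
to $T$ which depend on $\kappa$. However the classes $[Q,a]$, $[Q,b]$ and,
when $\phi$ and $\psi$ are independent, $[Q,(a,b)]$ do not depend on the
homomorphism. Indeed, by (R1) we may split off the identity component $T'$ of
the kernel of the relevant characters. The action on $S\times T/T'$ is then
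through an isogeny onto $T/T'$, and (R2) applies.

We now look at $f+g$ along the stratum of an interior cone $\kappa$. If
$\phi<\psi$ on $\kappa^\circ$, then $f+g$ is the product of $f$ by a unit equal
to $1$ on the stratum, so its leading term is $a$. If $\phi>\psi$ on
$\kappa^\circ$, its leading term is $b$ for the same reason.

Suppose $\kappa\subset\tau_0$. Then $f/g$ is a unit along the stratum, where
it restricts to $a/b$. Some ray of $\tau$ has $\psi>0$, hence $\phi<\psi$, so
the character $\phi-\psi$ is non trivial and $a/b$ is smooth on the stratum.
Thus the divisor $H=\{f/g=-1\}$ is transversal to it. It follows that
$E\cup H$ has simple normal crossings over a neighborhood of $S$, and we may
compute $\cS_{f+g}([U])=\cS_{f+g}([U\setminus H])$ by (\ref{one}). The cone
$\kappa$ contributes only if $\psi>0$ on its rays. Its contribution, coming
from the strata off $H$ and on $H$, is then
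\begin{equation}\label{wall}
(-1)^{\dim\kappa-1}\bigl([Q_{|a+b\neq0},a+b]
-[Q_{|a+b=0}\times\GM,\mathrm{pr}_2]\bigr),
\end{equation}
where $\GM$ acts on $Q$ through a cocharacter of $T_\kappa$ lying in
$\kappa^\circ$. By (R1), the last class is $(\LL-1)^{\dim\kappa}$ times the
class of $(Q_{|a+b=0}/T_\kappa)\times\GM$, with trivial action on the first
factor. By (R2) it is therefore independent of the weight of $\mathrm{pr}_2$.
Computing $[Q,(a,b)]$ with a $\GM^2$-action which contains this cocharacter,
we see that (\ref{wall}) equals $(-1)^{\dim\kappa}\Psi_\Sigma[Q,(a,b)]$.

Since $f$ is invertible on $U$, the fourth term of $\cD_1([U])$ is zero.
Assume first that no ray of $\tau$ has $\psi=0<\phi$. Then $\phi\leq\psi$ on
$\tau$, and $\phi<\psi$ on $\tau^\circ$. So $\cS_f([U])$ and $\cS_{f+g}([U])$
agree on $S$, and the sum (\ref{two}) is empty.

Assume now that there is such a ray. Then $\phi$ and $\psi$ are independent,
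$\tau_-$ and $\tau_+$ have the dimension $n$ of $\tau$, and $\tau_0$ has
dimension $n-1$. The interior cones of $\tau$ are those of $\tau_-$, $\tau_+$
and $\tau_0$. On $S$ we obtain
\begin{align*}
\cS_f([U])&=e(\tau,\phi)[Q,a],\\
\cS_{f+g}([U])&=e(\tau_-,\phi)[Q,a]+e(\tau_+,\psi)[Q,b]
-e(\tau_0,\psi)\Psi_\Sigma[Q,(a,b)],\\
\cS_g(\cS_f([U]))&=\bigl(e(\tau,\psi)-e(\tau,\phi+\psi)\bigr)[Q,(a,b)].
\end{align*}
We apply Lemma \ref{count}. The zeros of $\phi$ in $\tau$ lie in $\tau_-$, so
$e(\tau,\phi)=e(\tau_-,\phi)$. The given ray lies in $\tau_+$, so
$e(\tau_+,\psi)=e(\tau,\psi)=0$. Finally $e(\tau_0,\psi)$ and
$-e(\tau,\phi+\psi)$ both equal $(-1)^n$ if $\phi$ and $\psi$ have no common
zero in $\tau\setminus\{0\}$, and both vanish otherwise. Hence
$\cD_1([U])_{|S}=0$.
\end{proof}

\begin{cor}\label{glue}
Let $S$ be a locally closed subset of $Y_0$. There is a closed subset $F$ of
$S$ such that $\cD_N([Y])$ vanishes on $S\setminus F$, and such that $Y$ has
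no toroidal model with slopes $<N$ at any generic point of $F$. In particular
$\cD_N([Y])_{|S}=0$ if such models exist at all points of $S$.
\end{cor}

\begin{proof}
Take $F$ minimal with the first property, and suppose there is a model at a
generic point $y$ of $F$. By Theorem \ref{tor} and Lemma \ref{formal},
$\cD_N([Y])$ pulls back to zero on the \'etale neighborhood $Y'$. Since
$k(y')=k(y)$, the morphism $Y'\to Y$ has a section over an open neighborhood
of $y$ in $F$. We may remove this neighborhood from $F$, a contradiction.
\end{proof}

Taking for $Y$ a log-resolution of $fg$, one recovers Theorem \ref{glm}. The
additional freedom will come from quotient singularities.

\begin{lem}\label{quot}
Let $G$ be a finite diagonalizable group acting on a quasi-projective variety
$W$, and let $f$ and $g$ be invariant. Let $y$ be a closed point of $W/G$,
with reduced preimage $O$. Assume that on an invariant neighborhood of $O$
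there is an \'etale morphism to $Z_\tau$ which is equivariant for a
homomorphism $G\to T$ and is a chart at the points of $O$. Then $W/G$ has a
chart at $y$ with the same slopes.

The assumption holds if, near $O$, $W$ is smooth and $fg=0$ is a union of
$G$-stable smooth divisors with normal crossings.
\end{lem}

\begin{proof}
The semi-local ring $A$ of $W$ along $O$ is graded by the character group of
$G$, and $A_0=\cO_{W/G,y}$. Let $\mathfrak m$ be its radical. Every non zero
homogeneous element of $A/\mathfrak m$ is invertible, since some power of it
is a non zero element of $k(y)$. Let $\Lambda$ be the group of degrees of the
homogeneous units of $A$. The stabilizer of any geometric point of $O$ is the
common kernel $H$ of the characters in $\Lambda$.

Let $M'\subset M$ be the sublattice of characters which are trivial on $H$,
that is, whose degree lies in $\Lambda$. As $M'$ is free, we can choose
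homogeneous units $\varepsilon_m$ of $A$, multiplicative in $m\in M'$, such
that $\varepsilon_m\xi^m$ has degree zero. These elements define a morphism
from a neighborhood of $y$ to $\Spec k[\tau^\vee\cap M']$.

The completed local ring of $W/G$ at a geometric point over $y$ is
\[
\bar k[[\tau^\vee\cap M]]^H=\bar k[[\tau^\vee\cap M']].
\]
Our morphism induces on it an endomorphism which multiplies each monomial by
a unit. This endomorphism is surjective, hence bijective. So the morphism is
\'etale at $y$. Since $f$ and $g$ are invariant, $\phi$ and $\psi$ lie in
$M'$, and we have a chart with the same cone.

For the last assertion, note that graded $A/\mathfrak m$-modules have
homogeneous bases. By Nakayama's lemma, every $G$-stable invertible ideal of
$A$ has a homogeneous generator. We take such equations for the divisors
through $O$ and complete them by homogeneous elements to a basis of
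$\mathfrak m/\mathfrak m^2$.
\end{proof}

\section{Polar slopes}\label{polar}

\subsection{}\label{defpolar}
From now on $X$ is smooth of pure dimension $d$. By Lemma \ref{formal} we may
discard the components on which $fg$ vanishes identically.

Let $\varphi:\Spec K[[t]]\to X$ be an arc, with $K$ any extension of $k$. Its
\emph{center} is the point $\varphi(0)$ of the scheme $X$. If the center lies
in $X_0$ and $fg(\varphi)\neq0$, the \emph{slope} of $\varphi$ is
$\ord_tf(\varphi)/\ord_tg(\varphi)$. We call such an arc \emph{polar} if,
possibly after lifting it to an \'etale $X$-variety, it lies in the zero locus
of a form
\begin{equation}\label{wedge}
df\wedge dg\wedge d\ell_1\wedge\dots\wedge d\ell_j,
\end{equation}
where the functions $\ell_1,\dots,\ell_j$ induce a transcendence basis over
$k$ of the residue field of the center. Thus an arc with closed center is
polar when it lies in the critical locus of $(f,g)$. In general the same
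condition is imposed on a slice transversal to the center.

The slopes of polar arcs are the \emph{polar slopes} of $(f,g)$. We write
$\rho(f,g)$ for their supremum, which is $0$ if there are none.

\begin{lem}\label{finite}
On any log-resolution of $fg$, each polar slope is equal to one of the ratios
$N_i(f)/N_i(g)$. Hence there are finitely many polar slopes, and
$\rho(f,g)\leq\gamma(f,g)$.
\end{lem}

\begin{proof}
Lift a polar arc to the resolution, and let $y\in E_I^\circ$ be its center.
The $\ell_i$ are algebraically independent in $k(y)$. So the $d\ell_i$ are
linearly independent in the fiber at $y$ of the logarithmic cotangent bundle,
and they have no residues. The residues of $df/f$ and $dg/g$ are the non zero
vectors $(N_i(f))_{i\in I}$ and $(N_i(g))_{i\in I}$. If these were
independent, the quotient of (\ref{wedge}) by $fg$ would be a logarithmic form
not vanishing at $y$, hence not vanishing at the generic point of the arc.
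They are therefore proportional, and their ratio is the slope.
\end{proof}

\subsection{Slices}\label{slices}
Let $x$ be a point of $X_0$ of codimension $r$ in $X$, and let
$\ell=(\ell_1,\dots,\ell_{d-r})$ be functions near $x$ inducing a
transcendence basis of $k(x)$. The \emph{slice} at $x$ is the generic fiber of
$\ell$, with scalars extended from $k(\ell)$ to $k(x)$. It is a smooth
$k(x)$-variety of dimension $r$ on which $x$ defines a rational point. It is
also a filtered limit of \'etale neighborhoods of $x$ with trivial residue
extension. A polar arc of the slice is a polar arc of $X$ with the same slope.
Charts and toroidal models over the slice spread out to charts and toroidal
models over $k$ with the same slopes.

\subsection{}\label{kummer}
Fix a positive rational number $\lambda=p/q$. Let $a$ and $b$ be the
coordinates on the target of $(f,g):X\to\AA^2$. The normalized blow-up of the
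ideal $(a^q,b^p)$ is a toric surface with two affine charts. We denote by $B$
the one on which $a^q/b^p$ is regular, and by $s$ its fixed point. The cone of
$B$ is spanned by $(1,0)$ and $(p,q)$. An arc with $0<\ord_ta,\ord_tb<\infty$
is centered at $s$ exactly when its slope is $>\lambda$.

Let $Y\to X$ be the normalized blow-up of $(f^q,g^p)$. It maps to the toric
surface, and its fiber $Y_s$ over $s$ is finite over $X_0$. Near a point of
$Y_0\setminus Y_s$ the function $g^p/f^q$ is regular. Hence \emph{at such a
point any log-resolution is a toroidal model with slopes $\leq\lambda$}.

To study $Y_s$ we use, for $n\geq1$, the finite toric morphism
\begin{equation}\label{uv}
\Spec k[u,v]\longrightarrow B,\qquad a=u^nv^{np},\quad b=v^{nq}.
\end{equation}
It is the quotient by a finite subgroup $G$ of $\GM^2$. Let $W$ be the
normalization of the preimage of $B$ in $Y$ in the \'etale cover of $fg\neq0$
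induced by (\ref{uv}). Then $W/G$ is that preimage. We write $W_s$ for the
locus $u=v=0$ in $W$. Replacing $n$ by a multiple amounts to extracting roots
of $u$ and $v$ and normalizing.

\begin{lem}\label{generic}
\begin{enumerate}
\item[(1)] If the polar arcs with center of codimension $1$ have slope
$\leq\lambda$, then $W_s$ is empty or of pure dimension $d-2$.
\item[(2)] If the same also holds in codimension $2$, then for $n$
sufficiently divisible the morphism $(u,v):W\to\AA^2$ is smooth at the generic
points of $W_s$.
\end{enumerate}
\end{lem}

\begin{proof}
The components of $W_s$ have dimension at least $d-2$. One of dimension $d-1$
would be finite over a divisor of $X$ contained in $X_0$, along which
$f^q/g^p$ vanishes. The completed local ring of this divisor gives an arc of
slope $>\lambda$. This arc is polar, since (\ref{wedge}) has degree $d+1$. This
proves (1).

Let $\eta$ be a generic point of $W_s$. Choose functions
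$\ell=(\ell_1,\dots,\ell_{d-2})$ inducing a transcendence basis at its image in
$X$. The morphism $(u,v,\ell)$ to $\AA^d$ is quasi-finite at $\eta$, and sends
$\eta$ to the generic point of $u=v=0$. Over $uv\neq0$ it fails to be \'etale
exactly where (\ref{wedge}) vanishes. If the closure of this locus contained
$\eta$, there would be an arc centered at $\eta$ with generic point in the
locus. Its image in $X$ would be polar of slope $>\lambda$.

So the strict henselization of $W$ at $\eta$ is a finite normal cover of a
strictly henselian regular scheme with parameters $u$ and $v$, \'etale over
$uv\neq0$. By Abhyankar's lemma, $(u,v,\ell)$ becomes \'etale at the points
over $\eta$ when $n$ is replaced by a suitable multiple.
\end{proof}

\section{Stable curves and the main result}\label{stable}

\subsection{}
In dimension three, $W$ is a family of curves over the $(u,v)$-plane. An
arbitrary compactification of this family would have singular fibers
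unrelated to the polar arcs. We avoid them by viewing the curves as covers of
a disc and extending the covers to the projective line. This is a relative
form of the canonical extension of Katz and Gabber \cite{Ka}.

Let $R$ and $R'$ be the henselizations at the origin of $k[u,v]$ and
$k[u,v,z]$. Call $P\in R[z]$ \emph{distinguished} if it is monic and congruent
to a positive power of $z$ modulo $(u,v)$.

\begin{lem}\label{covers}
For $P$ distinguished, pull-back is an equivalence between the finite \'etale
covers of $\Spec R[z][1/P]$ and those of $\Spec R'[1/P]$.
\end{lem}

\begin{proof}
By Galois descent we may assume that $k$ is algebraically closed. Let $A$ be
any \'etale neighborhood of the origin of $\AA^2$ over which $P$ is defined.
Let $j:\Omega\to A\times\AA^1$ be the inclusion of $P\neq0$ and
$\pi:\Omega\to A$ the projection. It suffices to prove that
\[
(R^i\pi_*\cF)_0\longrightarrow(R^ij_*\cF)_0
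\]
is bijective in two cases. The first is $i=0$ with $\cF$ a finite locally
constant sheaf of sets, which gives full faithfulness. The second is $i=1$
with $\cF$ a symmetric group, which gives essential surjectivity.

These stalks are invariant under extension of algebraically closed fields, and
over $\CC$ they may be computed in the classical topology
\cite[XVI, \S1 and Th\'eor\`eme 4.1]{SGA4}. Given $\epsilon>0$, the roots of
$P$ over a small enough ball $A'\subset A$ satisfy $|z|<\epsilon/2$. A radial
retraction in $z$ then shows that
$\Omega\cap(A'\times\{|z|<\epsilon\})\to\Omega\cap(A'\times\CC)$ is a homotopy
equivalence.
\end{proof}

\begin{prop}\label{compact}
Assume that $d=3$ and that all polar arcs with non closed center have slope
$\leq\lambda$. Let $x\in X_0(k)$, and let $F$ be the finite set of points of
$W_s$ over $x$. For $n$ sufficiently divisible there exist a normal scheme
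$\overline W$ with $G$-action, a finite equivariant morphism
$z:\overline W\to\PP^1_R$, dominant on each component, and a distinguished
polynomial $P$, such that:
\begin{enumerate}
\item[(1)] $z$ is \'etale over $\AA^1_R\setminus\{P=0\}$, and $\overline W$ is
smooth over $R$ outside the preimage of $\{P=0\}$;
\item[(2)] the henselization of $\overline W$ along $u=v=z=0$ is equivariantly
isomorphic over $R$ to the henselization $W^h$ of $W$ along $F$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{generic}, we may assume that $W_s$ is a curve along which
$(u,v)$ is generically smooth. Choose a function $z$ on a neighborhood of $x$
in $X$ which vanishes at $x$ and is non constant on each component of $W_s$
meeting $F$. Then $(u,v,z)$ makes $W^h$ finite over $R'$, and \'etale over the
generic point of $u=v=0$.

The branch locus meets $u=v=0$ at most in the closed point. It is therefore
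finite over $R$, and contained in the zero locus of a distinguished polynomial
$P$. Replacing $P$ by the product of its translates under $G(\bar k)$, we make
it invariant. By Lemma \ref{covers}, the cover $W^h[1/P]$ extends, together
with its $G$-action, to a finite \'etale cover of
$\AA^1_R\setminus\{P=0\}$. Let $\overline W$ be the normalization of $\PP^1_R$
in this cover.

Normalization commutes with henselization, whence (2). The section $z=\infty$
does not meet $P=0$. By Abhyankar's lemma, $\overline W$ is obtained \'etale
locally along it by extracting a root of $1/z$, whence (1).
\end{proof}

These properties persist when $n$ is replaced by a multiple and $\overline W$
by its normalized pull-back. The ring $R$ is the limit of the pull-backs under
(\ref{uv}) of the \'etale neighborhoods $(V,s)$ of $s$ in $B$ with trivial
residue extension. So $\overline W$ descends to one of them, and we obtain a
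projective morphism
\begin{equation}\label{ybar}
\overline Y:=\overline W/G\longrightarrow V.
\end{equation}
By (2), $Y$ at the points of $Y_s$ over $x$ and $\overline Y$ at the points of
$\overline Y_s$ with $z=0$ have common \'etale neighborhoods with trivial
residue extensions, compatibly with $f$ and $g$. By (1) and Lemma \ref{quot},
$\overline Y$ has a chart with the single slope $\lambda$ at every other point
of $\overline Y_s$.

\begin{theorem}\label{models}
Let $d$ be arbitrary and $\lambda\geq\rho(f,g)$. Then $Y$ has a toroidal model
with slopes $\leq\lambda$ at every point $y$ of $Y_0$ whose image $x$ has
codimension at most three in $X$.
\end{theorem}

\begin{proof}
By \ref{slices} we may assume that $x$ is rational and $d\leq3$, and by
\ref{kummer} that $y\in Y_s$. For $d=1$ there is no such point, by Lemma
\ref{generic}. For $d=2$ that lemma shows that $(u,v)$ is \'etale along $W_s$,
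and Lemma \ref{quot} applies. So let $d=3$. We shall modify the compactified
family $\overline W$ in four steps.

\emph{Step 1. The family $\overline W$ is smooth over $uv\neq0$.} Its non
smooth locus lies over $P=0$. It is therefore finite over $R$, and may be
regarded as a closed subset of $W^h$. Over $uv\neq0$ it is the preimage of the
critical locus of $(f,g)$. If it had a point there, we would get a polar arc
centered at $x$ of slope $>\lambda$.

\emph{Step 2. The stable extension.} We mark $\overline W$ by the disjoint
divisors $P_i=z^{-1}(i)$, $i=1,2,3$, which are finite and \'etale over $R$.
Over $R\otimes_k\bar k$, each connected component of $\overline W$ carries at
least three marked sections. Over $uv\neq0$ it is thus a smooth pointed stable
curve with geometrically connected fibers. By the stable reduction theorem and
Abhyankar's lemma, it has stable reduction at the generic points of $u=0$ and
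$v=0$ once $n$ is sufficiently divisible.

We now use the extension theorem of \cite{dJO} and \cite{Mo}: \emph{a smooth
pointed stable curve over the complement of a normal crossings divisor in a
regular scheme, which extends to a stable curve over the generic points of the
divisor, extends to a pointed stable curve over the whole scheme.} The
extension is unique up to unique isomorphism, because the moduli stack is
separated and the base is normal. So the actions of $G$ and of the Galois group
extend. Since stable curves are canonically polarized, we get a projective
nodal curve $\cC$ over $R$, with $G$-action, which agrees with $\overline W$
over $uv\neq0$.

\emph{Step 3. The curve $\cC$ maps to $\overline W$.} Put $w=(z-1)/(z-2)$. We
claim that the divisor of $w$ on the normal scheme $\cC$ is $P_1-P_2$. Any
other component would lie over the generic point of $u=0$ or of $v=0$. Let
$\cO$ be the local ring of such a point. By
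\cite[Theorem 1.5 and Corollary 1.3]{Te}, after a finite extension of $\cO$
the pointed curve $\overline W_\cO$ has a semistable modification $\cC'$ which
is an isomorphism over its semistable locus. In particular it is an isomorphism
near the $P_i$, so the divisor of $w$ on $\cC'$ has no vertical component. The
stable model $\cC_\cO$ is obtained from $\cC'$ by contracting components, and
the claim follows.

As $P_1$ and $P_2$ are disjoint on $\cC$, the function $w$, and hence $z$,
defines a morphism $\cC\to\PP^1_R$. By normality it lifts to an equivariant
morphism $\cC\to\overline W$.

\emph{Step 4. The quotient.} Since $\cC$ is smooth over $uv\neq0$, after
doubling $n$ each node of its closed fiber has an \'etale local equation
\[
z_1z_2=m^2,\qquad m=u^\alpha v^\beta.
\]
The actions of $G$ and of the Galois group may exchange the two branches, so we
separate them. The singular scheme of $\cC$ over $R$, locally $z_1=z_2=0$, is
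finite over the henselian ring $R$. It is thus a disjoint union of local
schemes, one for each node. Adding to the ideal of each of them the
corresponding monomial $m$, we get a $G$-stable ideal $\cI$, locally equal to
$(z_1,z_2,m)$ and trivial over $uv\neq0$.

Let $\cC^+$ be the blow-up of $\cI$. Over a node it is covered by two open
sets, with equations $z_iz'=m$ for $i=1,2$, on which $z_i$ generates
$\cI\cO_{\cC^+}$. Hence $\cC^+$ is again a nodal curve over $R$. At each node
of its closed fiber, for \emph{any} local generator $\zeta$ of
$\cI\cO_{\cC^+}$, the functions $(u,v,\zeta,m/\zeta)$ define an \'etale
morphism to the toric variety $\zeta\zeta'=u^\alpha v^\beta$. As in the proof
of Lemma \ref{quot}, we may take $\zeta$ homogeneous along the orbit of the
node, and this morphism is then equivariant. The cone of the toric variety is
\[
\{(c_u,c_v,c,c')\in\RR_{\geq0}^4\mid c+c'=\alpha c_u+\beta c_v\}.
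\]
On each of its rays $c_u=0$ or $c_v=0$, so by (\ref{uv}) the only slope is
$\lambda$. At the other points of the closed fiber, $\cC^+$ is smooth over
$R$, and again the only slope is $\lambda$.

We descend $\cC^+$ to an \'etale neighborhood $V$ as in (\ref{ybar}). By Lemma
\ref{quot}, $\cC^+/G$ has charts with slope $\lambda$ at all closed points over
$s$, hence at all points over $s$. The morphism $\cC^+/G\to\overline Y$ is
proper and is an isomorphism over $fg\neq0$. Its pull-back to a common \'etale
neighborhood of $Y$ and $\overline Y$ is the required model.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $f$ and $g$ be functions on a smooth variety $X$ of pure dimension $d$
over a field of characteristic zero, and let $N$ be a positive integer.
\begin{enumerate}
\item[(1)] If $N>\rho(f,g)$, then \textup{(\ref{formula})} holds over the
complement in $X_0$ of a closed subset of codimension at least four in $X$.
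\item[(2)] If $d\leq3$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $N>\rho(f,g)$;
\item[(b)] for every unit $c$ on every \'etale $X$-variety,
\textup{(\ref{formula})} holds for the pair $(cf,g)$.
\end{enumerate}
When $N$ is not a polar slope, they are also equivalent to:
\begin{enumerate}
\item[(c)] \textup{(\ref{formula})} holds for $(f,g)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Assume $N>\rho(f,g)$, and choose a positive rational $\lambda$ with
$\rho(f,g)\leq\lambda<N$. By Theorem \ref{models} and Corollary \ref{glue},
$\cD_N([Y])$ vanishes outside a closed subset whose image in $X$ has
codimension at least four. Pushing forward and using Lemma \ref{formal} gives
(1). Passing to an \'etale $X$-variety does not increase $\rho$, and a toroidal
model for $(f,g)$ is one for $(cf,g)$. So (a) implies (b), which implies (c).

Now assume $d\leq3$ and $N\leq\rho(f,g)$. We must find $c$ for which the
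formula fails, with $c=1$ if $N$ is not a polar slope. Choose a positive
rational $\lambda<N$ which is at least every polar slope smaller than $N$.
Among the polar arcs of slope $\geq N$, take one whose center $x$ has the
smallest codimension. We pass to the slice at $x$ defined by the functions
$\ell_i$ attached to this arc, to which the arc lifts by Hensel's lemma, and we
extend scalars. By Lemma \ref{formal}(2) we are reduced to the following
situation. The field $k$ is algebraically closed, the closed point $x$ is the
center of a polar arc of slope $\geq N$, and all polar arcs with non closed
center have slope $\leq\lambda$. We shall take $c=c_0+c_1g$, with
$c_0\in k^\times$ and $c_1\in k$. Such a unit comes from an \'etale variety
over the original $X$. From now on $\cD_N$ refers to the pair $(cf,g)$.

For $d=3$, let $\overline Y\to V$ be as in (\ref{ybar}). For $d\leq2$ the fiber
$Y_s$ is finite, trivially if $d=1$ and by Lemma \ref{generic}(1) if $d=2$. We
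then choose an \'etale neighborhood $V$ of $s$ and an open subset $\overline Y$
of the pull-back of $Y$ which is finite over $V$, and whose fiber over $s$
consists of the points over $x$. In all cases,
\begin{equation}\label{base}
\cD_N([X])_{|x}=\cD_N([\overline Y\to V])_{|s}.
\end{equation}
Indeed, the two sides are the push-forwards of $\cD_N([Y])$ from the fiber over
$x$ and of $\cD_N([\overline Y])$ from $\overline Y_s$. The points of $Y_s$ over
$x$ contribute equally to both, and the rest contributes zero by Corollary
\ref{glue}.

Let $\Delta$ be the closure in $V$ of the set of critical values of
$\overline Y\to V$ in $ab\neq0$. It has dimension at most one by generic
smoothness, and it passes through $s$ because of the given polar arc.
Conversely each branch of $\Delta$ at $s$ is the image of a polar arc centered
at $x$. Its slope is $>\lambda$, hence $\geq N$.

After shrinking $V$, the function $\chi([\overline Y\to V])$ is equal on
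$ab\neq0$ to
\[
m_0+\sum_i m_i\mathbf 1_{\Delta_i},
\]
where the curves $\Delta_i$ are the components of $\Delta$. The coefficients
$m_i$ of these components are non zero and all of the same sign. For $d=1$ they
are degrees. For $d=2$ they are negative, as a finite flat morphism has fewer
points over its branch locus. For $d=3$ the critical locus is finite over $V$,
and $m_i$ is the sum of the Milnor numbers of a reduced singular fiber.

By Theorem \ref{tor}, $\cD_N([V])_{|s}=0$. On the normalization of $\Delta_i$,
the last two terms of the defect vanish at the points over $s$. So \ref{euler}
and (\ref{base}) give
\begin{equation}\label{sum}
\chi(\cD_N([X]))(x)=\sum_im_i\sum_\delta
\bigl(\ord_\delta a-\ord_\delta(ca+b^N)\bigr),
\end{equation}
where $\delta$ runs over the branches of $\Delta_i$ at $s$, provided that
$ca+b^N$ vanishes identically on none of them.

Suppose some branch has slope $>N$. Take for $c$ a constant such that the
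leading terms of $ca$ and $b^N$ cancel on no branch of slope $N$. If $N$ is not
a polar slope, $c=1$ will do. Then all the differences in (\ref{sum}) are
$\geq0$, and one is positive. Suppose instead that all branches have slope $N$.
Choose $c_0$ so that the leading terms cancel on one of them, and choose $c_1$
general. Then all the differences are finite and $\leq0$, and one is negative.
In both cases $\cD_N([X])\neq0$.
\end{proof}

\section{Polar ratios and higher dimensions}\label{appl}

\subsection{}\label{local}
For a closed point $x$ of $X_0$, let $\rho_x(f,g)$ be the minimum of $\rho$ over
the open neighborhoods of $x$. By Lemma \ref{finite} it is at most the local
bound $\gamma_x$ of \cite[Corollary 5.16]{GLM}. The fiber of (\ref{formula}) at
$x$ is the identity
\begin{equation}\label{locformula}
\cS^\phi_{f,x}-\cS^\phi_{f+g^N,x}=\Psi_\Sigma(\cS_{g^N,x}(\cS^\phi_f)).
\end{equation}

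Suppose that $(f,g)$ is smooth along $X_0\setminus\{x\}$ near $x$, as it is in
Steenbrink's conjecture. By Lemma \ref{finite} every polar arc near $x$ is then
centered at $x$. So $\rho_x(f,g)$ is the largest polar ratio, that is, the
largest value of $\ord f/\ord g$ on a branch at $x$ of the critical locus of
$(f,g)$ not contained in $fg=0$. Theorem \ref{main} gives the following.

\begin{cor}
If $d\leq3$, then \textup{(\ref{locformula})} holds for every $N>\rho_x(f,g)$.
In particular, for a reduced surface singularity in a smooth threefold and a
generic linear form $g$, it holds as soon as $N$ exceeds the polar ratios. \qed
\end{cor}

The bound is preserved when one adds a function of new variables.

\begin{prop}\label{susp}
Let $f_1$ and $g$ be functions on a smooth variety $X_1$ of dimension at most
three, and let $f_2$ be a function on any smooth variety $X_2$. For
$N>\rho(f_1,g)$, formula \textup{(\ref{formula})} holds for the pair
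$(f_1+f_2,g)$ on $X_1\times X_2$, after restriction to $f_1=f_2=g=0$.
\end{prop}

\begin{proof}
Apply Theorem \ref{models} and the argument of Corollary \ref{glue} to the
first factor, and use additivity and resolution of singularities on both
factors. It remains to prove that $\cD_N([Z_1\times Z_2])$ vanishes on
$f_1=f_2=g=0$ in the following situation. The variety $Z_2$ is smooth, and
$f_2$ is zero or has simple normal crossings. The variety $Z_1$ either
satisfies $g=0$, or is smooth with $f_1=0$ and $g$ having simple normal
crossings, or has charts for $(f_1,g)$ with slopes $<N$.

If one of $f_1$, $f_2$, $g$ is zero, Lemma \ref{formal} or Theorem \ref{tor}
applies directly. Otherwise, near a point where the three functions vanish,
take a product of charts with cone $\tau\times\tau_2$. Let $\phi$, $\psi$ and
$\phi_2$ be the exponents of $f_1$, $g$ and $f_2$. The normalized blow-up of
$(f_1,f_2)$ is an isomorphism over $f_1+f_2\neq0$, and corresponds to cutting
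$\tau\times\tau_2$ along $\phi=\phi_2$.

Consider a point of the blow-up over the given one, in the stratum of a cone
$\kappa$. If $\phi\neq\phi_2$ on $\kappa$, then $f_1+f_2$ is a monomial times a
unit. If not, $f_1+f_2=f_2w$, where $w=1+f_1/f_2$ is smooth on the stratum
because the character $\phi-\phi_2$ is non trivial. Where $w$ vanishes we add it
as a coordinate to the chart, which creates a ray with no slope.

So the blow-up has charts for $(f_1+f_2,g)$. Their rays with $\psi>0$ are of
two kinds. The rays of $\tau$ now have slope $0$. The others are spanned by sums
$e+e_2$, with $e$ and $e_2$ on rays of $\tau$ and $\tau_2$ and
$\phi(e)=\phi_2(e_2)$, and have slope $\phi(e)/\psi(e)<N$. We conclude by
Theorem \ref{tor}.
\end{proof}

\begin{cor}\label{corank}
Let $d$ be arbitrary. Assume that $g$ is smooth at $x$, and that $f_{|g=0}$ has
at $x$ an isolated critical point whose Hessian has corank at most two. Then
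\textup{(\ref{locformula})} holds as soon as $N$ exceeds the polar ratios.
\end{cor}

\begin{proof}
We may assume that $x$ is rational. By the Morse lemma with parameters in the
henselian local ring at $x$, there are \'etale coordinates $(g,y,z)$ in which
$f=f_1(g,y)+Q(z)$. Here $y$ consists of at most two variables and $Q$ is a non
degenerate quadratic form. The pairs $(f,g)$ and $(f_1,g)$ have the same
critical locus, hence the same polar ratios. Now apply \ref{local} and
Proposition \ref{susp}.
\end{proof}

This covers, for instance, all hypersurfaces whose generic hyperplane section
has a simple singularity. In the presence of a torus action no restriction on
the corank is needed.

\begin{prop}
Let $f$ and $g$ be non constant polynomials on $\AA^d$ which are homogeneous for
positive weights $w_1,\dots,w_d$, and assume that $(f,g)$ is smooth along
$X_0\setminus\{0\}$. Then \textup{(\ref{formula})} holds for every
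$N>\deg f/\deg g$. This number is the unique polar ratio, unless the polar curve
is empty.
\end{prop}

\begin{proof}
Let $Z\to\AA^d\setminus\{0\}$ be a projective $\GM$-equivariant log-resolution
of $fg$ which is an isomorphism near $X_0\setminus\{0\}$. No divisor of $Z$ lies
in $f=g=0$. The map $(z,r)\mapsto r\cdot z$ induces a proper morphism
$(Z\times\AA^1)/\GM\to\AA^d$, which factors through the weighted blow-up of the
origin and is an isomorphism over $fg\neq0$. Its source is covered by the
quotients $(Z_i\times\AA^1)/\mu_{w_i}$, where $Z_i$ is the locus $x_i=1$ in $Z$.
On $Z_i\times\AA^1$ our functions are $r^{\deg f}f$ and $r^{\deg g}g$. By Lemma
\ref{quot} the quotients have charts with slopes in $\{0,\deg f/\deg g\}$, and
Theorem \ref{tor} applies. The last assertion holds because the branches of the
polar curve are closures of orbits.
\end{proof}

\subsection{Examples}\label{examples}
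Let $f=y^m(x+y^m)$ and $g=x$ on $\AA^2$. The polar curve is $x=-2y^m$, and on it
$f=-y^{2m}$. Thus $\rho(f,g)=2$, and (\ref{formula}) holds for all $N\geq3$. On
the other hand $fg$ has three branches at the origin, so every log-resolution
factors through the blow-up of the origin. The exceptional curve of this blow-up
has ratio $m+1$. Hence Theorem \ref{glm} requires $N\geq m+2$.

Next take $k=\CC$, $f=xyz$ and $g=x+y+z$, so that $\rho_0(f,g)=3$. For a general
constant $c$, the form $cf+g^3$ defines an elliptic curve $E_c$, and the part of
weight three of the Hodge realization of $\cS^\phi_{cf+g^3,0}$ is, up to sign,
$H^1(E_c)(-1)$. The other terms of (\ref{locformula}) for the pair $(cf,g)$ do
not depend on $c$. Since the $j$-invariant of $E_c$ is not constant, the formula
with $N=3$ fails for all but countably many $c$. So the strict inequality in
Theorem \ref{main} cannot be relaxed by choosing the coefficient generically.

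\begin{remark}
For $d\geq4$ we do not know whether the equivalence in Theorem \ref{main}(2)
persists. By Corollary \ref{glue}, (a) would imply (b) if Theorem \ref{models}
held in every codimension. To prove this along the lines above, one would need
an extension theorem for smooth families of higher relative dimension.
\end{remark}

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{AdJ} D. Abramovich, A. J. de Jong,
\textit{Smoothness, semistability, and toroidal geometry},
J. Algebraic Geom. \textbf{6} (1997), 789--801.

\bibitem{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier,
\textit{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4),
Tome 3, Lecture Notes in Math. \textbf{305}, Springer-Verlag, 1973.

\bibitem{BMM} J. Brian\c con, Ph. Maisonobe, M. Merle,
\textit{\'Eventails associ\'es \`a des fonctions analytiques},
Proc. Steklov Inst. Math. \textbf{238} (2002), 61--71.

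\bibitem{BN} E. Bultot, J. Nicaise,
\textit{Computing motivic zeta functions on log smooth models},
Math. Z. \textbf{295} (2020), 427--462.

\bibitem{DS} P. Descombes, J. Scholbach,
\textit{The motivic Thom--Sebastiani theorem}, arXiv:2612.38752.

\bibitem{FY} G. Fichou, Y. Yin,
\textit{Motivic integration and Milnor fiber},
J. Eur. Math. Soc. \textbf{24} (2022), 1617--1678.

\bibitem{GLM} G. Guibert, F. Loeser, M. Merle,
\textit{Iterated vanishing cycles, convolution, and a motivic analogue of a
conjecture of Steenbrink}, Duke Math. J. \textbf{132} (2006), 409--457.

\bibitem{GLM2} G. Guibert, F. Loeser, M. Merle,
\textit{Nearby cycles and composition with a nondegenerate polynomial},
Int. Math. Res. Not. (2005), no. 31, 1873--1888.

\bibitem{dJO} A. J. de Jong, F. Oort,
\textit{On extending families of curves},
J. Algebraic Geom. \textbf{6} (1997), 545--562.

\bibitem{Ka} N. Katz,
\textit{Local-to-global extensions of representations of fundamental groups},
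Ann. Inst. Fourier \textbf{36} (1986), no. 4, 69--106.

\bibitem{KL} M. Kerr, R. Laza,
\textit{Hodge theory of degenerations, (III): a vanishing-cycle calculus for
non-isolated singularities}, arXiv:2306.15635.

\bibitem{LMVV} E. Le\'on-Cardenal, J. Mart\'{\i}n-Morales, W. Veys, J. Viu-Sos,
\textit{Motivic zeta functions on $\mathbf Q$-Gorenstein varieties},
Adv. Math. \textbf{370} (2020), 107192.

\bibitem{Mo} S. Mochizuki,
\textit{Extending families of curves over log regular schemes},
J. Reine Angew. Math. \textbf{511} (1999), 43--71.

\bibitem{Sab} C. Sabbah,
\textit{Proximit\'e \'evanescente. I. La structure polaire d'un
$\mathcal D$-module}, Compositio Math. \textbf{62} (1987), 283--328.

\bibitem{Sa} M. Saito,
\textit{On Steenbrink's conjecture},
Math. Ann. \textbf{289} (1991), 703--716.

\bibitem{Si} D. Siersma,
\textit{The monodromy of a series of hypersurface singularities},
Comment. Math. Helv. \textbf{65} (1990), 181--197.

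\bibitem{St} J. Steenbrink,
\textit{The spectrum of hypersurface singularities},
Ast\'erisque \textbf{179--180} (1989), 163--184.

\bibitem{Te} M. Temkin,
\textit{Stable modification of relative curves},
J. Algebraic Geom. \textbf{19} (2010), 603--677.

\end{thebibliography}

\end{document}
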